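# Self-accelerating Townes solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two coupled solitons with opposite signs of the effective mass can accelerate together while their total momentum stays zero. This regime is known in one dimension (1D) from variational and numerical work, and its extension to two dimensions (2D) was posed as an open problem. We solve that problem for the cubic Gross-Pitaevskii (GP) system with a weak cross-coupling $\Gamma$. Self-accelerating (SA) pairs of Townes solitons are constructed for arbitrary widths and separation, with no background field. An explicit $2\times2$ matrix decides their stability. If its eigenvalues are positive and distinct, the full nonlinear system sustains the uniform acceleration for times $e^{c/\Gamma}$, and perturbations grow at most as a power of time. A simple negative or nonreal eigenvalue gives exponential instability. Both cases occur: the direct counterpart of the 1D pair, with equal widths and a small separation, is unstable, while pairs of unequal widths are stable in a window of separations.

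**Introduction.** – Airy waves [1] accelerate without an external force, but their norm is infinite. Well-localized objects can do the same if a positive mass is paired with a negative one, as Bondi noted for gravitation [2]. The optical version of this mechanism was proposed in Ref. [3] and observed in Ref. [4]. For matter waves, Sakaguchi and Malomed [5] found SA pairs of 1D solitons, using a variational approximation and simulations. Exact 2D SA solitons exist in a microwave-coupled condensate [6], but a background field growing linearly in space supplies their momentum. Malomed's review of both models [7] leaves the opposite-mass mechanism in 2D as an open direction.

There are two obstacles. First, each component of a 2D pair is a Townes soliton, which has an arbitrary width and collapses or spreads under a small change of its norm [8]. Second, the energy of the system is indefinite, and the radiation of one component may resonate with that of the other. The rigorous theory of a single, energetically stable soliton in a weak potential [9,10] therefore does not apply.

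We show that the interaction which drives the pair can also remove the degeneracy of the widths. The reduction to width modes is in the spirit of the modulation theory of Ref. [11], but here the radiation is controlled at all frequencies. No variational ansatz or simulation enters the derivation.

**Pairs of 2D solitons with positive and negative masses.** – The 2D form of the envelope system of Refs. [5,7] is

$$
\begin{aligned}
i\Phi_t&=-(2M_1)^{-1}\nabla^2\Phi-(G_1|\Phi|^2+\Gamma|\Psi|^2)\Phi,\\
i\Psi_t&=+(2M_2)^{-1}\nabla^2\Psi-(\Gamma|\Phi|^2-G_2|\Psi|^2)\Psi,
\end{aligned}\tag{1}
$$

with $M_j,G_j,\Gamma>0$ and $\mathbf r=(x,y)$. Set $u_1=\Phi$, $u_2=\Psi^*$, $s_1=1$, $s_2=-1$ and $j'=3-j$. Then

$$
i\partial_tu_j=-(2M_j)^{-1}\nabla^2u_j-\left(G_j|u_j|^2+s_j\Gamma|u_{j'}|^2\right)u_j.\tag{2}
$$

The norms $N_j=\int|u_j|^2$ are conserved. In terms of $m_j=M_jN_j$ and the centroids $\mathbf X_j$, the conserved momentum is

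$$
\mathbf P=\frac{d}{dt}\left(m_1\mathbf X_1-m_2\mathbf X_2\right).\tag{3}
$$

Acceleration at a constant separation thus requires $m_1=m_2$. For weakly coupled Townes solitons this forces $G_1\approx G_2$, so we rescale the amplitudes and write $G_1=1$, $G_2=1+\sigma\Gamma$.

Let $Q(r)$ be the Townes profile, $\nabla^2Q-Q+Q^3=0$. Define $m=\frac12\int Q^2$ and $\kappa=\int r^2Q^2/\int Q^2$. Uncoupled solitons of widths $\lambda_j$, placed at $\mathbf r_1=0$ and $\mathbf r_2=(d,0)$, have profiles and frequencies

$$
\phi_j^0=\frac{Q(|\mathbf r-\mathbf r_j|/\lambda_j)}{\sqrt{2M_j}\,\lambda_j},\qquad \omega_j=\frac1{2M_j\lambda_j^2}.
$$

The results are expressed through their overlap and one matrix:

$$
W(\lambda_1,\lambda_2,d)=\frac1m\int(\phi_1^0\phi_2^0)^2,\qquad
A_{jk}=-\frac{s_j}{\kappa}\left(W_{jk}+\frac{3\delta_{jk}}{\lambda_j}W_j\right).\tag{4}
$$

Subscripts $j,k$ on $W$ denote derivatives with respect to $\lambda_j,\lambda_k$, and $W_d=\partial W/\partial d$. Since $Q$ decreases with $r$, one has $W_d<0$ for $d>0$.

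*Main results.* Fix $M_j,\lambda_j,d>0$ and let $\Gamma$ be small enough. Below, $\|\cdot\|$ is the $L^2$ norm, and $O_{\exp}$ means $O(e^{-c_0/\Gamma})$ for some $c_0>0$. The positive constants $c,C$ do not depend on $\Gamma$ or time.

**(I) Profiles.** There are real, exponentially localized functions $\phi_j=\phi_j^0+O(\Gamma)$ with $m_1=m_2$, and numbers

$$
a=-\Gamma W_d+O(\Gamma^2)>0,\qquad \sigma=\sigma_0+O(\Gamma),\qquad \sigma_0=-\sum_jM_j^2\lambda_j^3W_j,\tag{5}
$$

such that

$$
u_j^{\rm SA}=\phi_j\!\left(x-\tfrac12at^2,y\right)\exp\left[i\left(\omega_jt+M_jatx-\tfrac13M_ja^2t^3\right)\right]\tag{6}
$$

satisfies Eq. (2) with a residual of norm $O_{\exp}$, uniformly in $t$.

**(II) Stability.** Suppose that $A$ has two distinct positive eigenvalues. Then the linearization about the pair (6) has no spectrum with a growth rate above $e^{-c/\Gamma}$. Moreover, let $1\le T\le e^{c/\Gamma}$, and take any $L^2$ input with $\eta\equiv\sum_j\|u_j(0)-\phi_j\|\le T^{-35}/C$. The solution of Eq. (2) exists on $[0,T]$, and there

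$$
\sum_j\|u_j(t)-u_j^{\rm SA}(t)\|\le CT^{17}\eta+e^{-c/\Gamma}.\tag{7}
$$

In particular, the input $\phi_j$ keeps its shape while it reaches a velocity of order $\Gamma e^{c/\Gamma}$.

**(III) Instability.** Suppose that $A$ has distinct eigenvalues, one of which, $\alpha$, is negative or nonreal. Then the linearization has an eigenmode with the growth rate $|\mathrm{Im}\sqrt{\Gamma\alpha}|+O(\Gamma)$.

**(IV) Both cases occur.** For any $M_1,M_2$ there is an open interval of $\sigma$ in which pairs of type (II) exist for all small $\Gamma$. Pairs with $\lambda_1=\lambda_2$ are of type (III) whenever $\det A\ne0$, which includes all small $d>0$.

The powers of $T$ in (II) are not optimized. Some growth is unavoidable, because by Eq. (3) a perturbation with $\mathbf P\neq0$ makes the separation drift.

*Known properties of the Townes soliton.* Let $\mathcal L_+=-\nabla^2+1-3Q^2$, $\mathcal L_-=-\nabla^2+1-Q^2$ and $\Lambda=1+\mathbf r\cdot\nabla$. We use three facts.

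(T1) The kernel of $\mathcal L_+$ is spanned by $\nabla Q$. Further, $\mathcal L_+\Lambda Q=-2Q$, $\mathcal L_-Q=0$ and $\mathcal L_-(\mathbf rQ)=-2\nabla Q$. The operator $\mathcal L_-$ is positive definite on the orthogonal complement of $Q$, and $\mathcal L_+$ on that of $Q,\Lambda Q,\nabla Q$ [12,13].

(T2) The problem $\mathcal L_+f=zg$, $\mathcal L_-g=zf$ has no nontrivial $L^2$ solution for any complex $z\neq0$ (Theorem 1.1 of Ref. [14]).

(T3) For real $f,g\in H^1$ with $f\perp Q,\Lambda Q,\mathbf rQ$ and $g\perp\Lambda Q,\Lambda^2Q,\nabla Q$,

$$
J(f,g)\equiv\int\left[|\nabla f|^2+|\nabla g|^2+rQQ'(3f^2+g^2)\right]\ge c\int e^{-2r}(f^2+g^2).
$$

Fact (T3) is the Merle-Raphaël spectral property [15], in the form recorded in Ref. [14]. Its 2D proof [16] is numerically assisted, and (T2) rests on it. These two facts are needed only for (II).

**Construction of the SA pairs.** – Replacing $\phi_j$ in Eq. (6) by an unknown field $w_j$ transforms Eq. (2) to the accelerating frame:

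$$
i\partial_tw_j=\left[-(2M_j)^{-1}\nabla^2+\omega_j+M_jax-G_j|w_j|^2-s_j\Gamma|w_{j'}|^2\right]w_j.\tag{8}
$$

We cut off the linear potential far from the solitons. Let $\chi(x)=x$ for $|x|\le b/\Gamma$, continued by constants outside, where $b>0$ is small and fixed. Allowing two different accelerations for the moment, we solve

$$
L_{-,j}\phi_j\equiv\left[-(2M_j)^{-1}\nabla^2+\omega_j+M_ja_j\chi-G_j\phi_j^2-s_j\Gamma\phi_{j'}^2\right]\phi_j=0.\tag{9}
$$

Put $\phi_j=\phi_j^0+\Gamma\psi_j$ and $a_j=\Gamma\hat a_j$, with $\psi_j$ even in $y$ and orthogonal to $\partial_x\phi_j^0$. With $L_j^0=-(2M_j)^{-1}\nabla^2+\omega_j-3(\phi_j^0)^2$, Eq. (9) becomes

$$
L_j^0\psi_j+M_j\hat a_j\chi\phi_j^0=\left[\sigma\delta_{j2}(\phi_j^0)^2+s_j(\phi_{j'}^0)^2\right]\phi_j^0-M_j\hat a_j\Gamma\chi\psi_j+O(\Gamma).
$$

Let $\theta=\exp(-\delta\sqrt{1+r^2})$ with a small $\delta>0$, and measure $\psi_j$ by the $H^2$ norm of $\psi_j/\theta$. By (T1) the left side is an invertible linear map of $(\psi_j,\hat a_j)$, since $\int\chi\phi_j^0\partial_x\phi_j^0\to-m/(2M_j)\neq0$. On a fixed ball, the right side has Lipschitz constant $O(b+\Gamma)$.

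The contraction principle gives a bounded solution, continuous in $\sigma$ and $d$, with estimates uniform on compact sets of parameters. The equation then bounds $\psi_j/\theta$ in $H^3$ as well.

This solution is a critical point of

$$
I=\sum_js_j\left[e_j+\int(\omega_j+M_ja_j\chi)\phi_j^2\right]-\Gamma\int\phi_1^2\phi_2^2,\qquad
e_j=\int\left(\frac{|\nabla\phi_j|^2}{2M_j}-\frac{G_j}2\phi_j^4\right).
$$

Dilate each $\phi_j$ about its centroid by a factor $\ell_j$, keeping its norm, and shift it by $\boldsymbol\xi_j$. Along this family,

$$
I=\text{const}+\sum_js_j\left(\frac{e_j}{\ell_j^2}+m_ja_j\xi_{jx}\right)-\Gamma mW\!\left(\ell_1\lambda_1,\ell_2\lambda_2,|\mathbf r_2+\boldsymbol\xi_2-\boldsymbol\xi_1|\right)+O(\Gamma^2),\tag{10}
$$

where the error bound holds for two derivatives. Stationarity at $\ell_j=1$, $\boldsymbol\xi_j=0$ gives

$$
m_ja_j=-\Gamma mW_d+O(\Gamma^2),\qquad -2s_je_j=\Gamma m\lambda_jW_j+O(\Gamma^2).\tag{11}
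$$

A common shift of the two components leaves the interaction term exactly invariant. Hence $m_1a_1-m_2a_2=O_{\exp}$.

The function $G_j^{-1/2}\phi_j^0$ is a critical point of $e_j+\omega_jN_j$, with $e_j=0$ and $N_j=m/(M_jG_j)$. It differs from $\phi_j$ by $O(\Gamma)$, so $e_j+\omega_jN_j=\omega_jm/(M_jG_j)+O(\Gamma^2)$. Together with Eq. (11), this yields

$$
m_1-m_2=m\Gamma\left[\sigma-\sigma_0+O(\Gamma)\right].\tag{12}
$$

By continuity, $m_1=m_2$ at some $\sigma=\sigma_0+O(\Gamma)$. Then $a_1-a_2=O_{\exp}$, and we set $a=a_1$. The residual in Eq. (8) is $M_j(ax-a_j\chi)\phi_j=O_{\exp}$, which proves (I).

**Stability of the SA pairs.** – Write $w_j=\phi_j+v_j$ and $\Xi=(v_1,v_1^*,v_2,v_2^*)$. The linear part of Eq. (8) is $i\partial_t\Xi=\mathcal H\Xi$, with $\mathcal H=\mathcal H_0+V$. Here $\mathcal H_0$ is the self-adjoint diagonal operator with entries

$$
\pm\left[-(2M_j)^{-1}\nabla^2+\omega_j+M_jax\right],
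$$

and $V$ is a real matrix, quadratic in $\phi_1,\phi_2$. A superscript $\chi$ will indicate that $ax$ is replaced by $a_j\chi$.

A mode proportional to $e^{-izt}$ grows at the rate $\nu=\mathrm{Im}\,z$. Under the assumption of (II), we shall prove that

$$
\|(\mathcal H-z)^{-1}\|\le C(1+\nu^{-16})\qquad\text{for }\nu\ge e^{-c/\Gamma}.\tag{13}
$$

*Low frequencies.* Let $0<|z|\le\varepsilon$, with a small fixed $\varepsilon$, and put $\zeta=z^2$. Let $f_j$ and $g_j$ be the sum and difference of the two entries of $\Xi$ that belong to component $j$. Inverting $\mathcal H^\chi-z$ amounts to solving

$$
L_+f-zg=p,\qquad L_-g-zf=q,
$$

where $L_-=\mathrm{diag}(L_{-,1},L_{-,2})$ and

$$
(L_+f)_j=(L_{-,j}-2G_j\phi_j^2)f_j-2s_j\Gamma\phi_1\phi_2f_{j'}.
$$

With $s=\mathrm{diag}(1,-1)$, the operator $sL_+$ is symmetric and equals half the Hessian of $I$.

Let $\Pi$ be the orthogonal projection onto pairs with $f_j\perp\phi_j$. By (T1), $L_-$ has a bounded inverse on its range. The second equation gives $(1-\Pi)f=-(1-\Pi)q/z$ and $\Pi g=L_-^{-1}\Pi(q+zf)$. The first gives $(1-\Pi)g=(1-\Pi)(L_+f-p)/z$ and

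$$
\mathcal P(\zeta)\Pi f=s\left[\Pi p+zL_-^{-1}\Pi q+z^{-1}\Pi L_+(1-\Pi)q\right],\qquad
\mathcal P(\zeta)\equiv s\left(\Pi L_+\Pi-\zeta L_-^{-1}\right).
$$

The range of $\Pi$ contains six vectors $t_k$, tangent to the family (10):

- the common shifts $(\partial\phi_1,\partial\phi_2)$, with $\partial=\partial_x,\partial_y$;
- the relative shifts $(\partial\phi_1,-\partial\phi_2)$;
- the dilations $\tau_j=-\Lambda_j\phi_j/\lambda_j$ of one component, where $\Lambda_j=1+(\mathbf r-\mathbf X_j)\cdot\nabla$.

By (T1), $\mathcal Pt_k=O(\rho)$, where $\rho=\Gamma+|\zeta|$. Also by (T1), the compression $\mathcal P_\perp$ to the orthogonal complement of these vectors has a bounded inverse, because $L_+$ differs from $\mathrm{diag}(L_1^0,L_2^0)$ by $O(b+\Gamma)$. Thus $\mathcal P$ is invertible exactly when the $6\times6$ Schur complement

$$
S_{kl}(\zeta)=\langle t_k,\mathcal Pt_l\rangle-\langle\mathcal Pt_k,\mathcal P_\perp^{-1}\mathcal Pt_l\rangle\tag{14}
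$$

is invertible; the brackets are bilinear. The matrix $S$ is bounded and analytic, and it is real for real $\zeta$. The preceding formulas give

$$
\|(\mathcal H^\chi-z)^{-1}\|\le C|z|^{-2}|\det S(z^2)|^{-1}.\tag{15}
$$

Three observations determine $S$. First, Eq. (9) implies

$$
L_{-,j}\left[(\mathbf r-\mathbf X_j)\phi_j\right]=-\frac{\nabla\phi_j}{M_j},\qquad
L_{-,j}\left[|\mathbf r-\mathbf X_j|^2\phi_j\right]=-\frac{2\Lambda_j\phi_j}{M_j}.
$$

So the form of $L_-^{-1}$ is diagonal in the basis $\partial_x\phi_j,\partial_y\phi_j,\tau_j$, with entries $m_j/2$, $m_j/2$ and $m\kappa/2+O(\Gamma)$. Since $m_1=m_2$, the form of $sL_-^{-1}$ vanishes identically on the common shifts.

Second, differentiating Eq. (9) shows that $L_+$ maps the common $y$-shift to zero, and the common $x$-shift to the vector with components $-M_ja_j\chi'\phi_j$. Hence $\mathcal Pt=-\zeta sL_-^{-1}t+O_{\exp}$ for both common shifts $t$.

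Third, differentiating Eq. (10) twice and using Eq. (11), we obtain

$$
\langle\tau_j,sL_+\tau_k\rangle=\tfrac12\Gamma m\kappa\,s_jA_{jk}+O(\Gamma^2).
$$

Insert these in Eq. (14), ordering the basis as listed above. The result is $S=D\tilde SD+O_{\exp}$, where $D=\mathrm{diag}(\zeta,\zeta,1,1,1,1)$ and, in $2\times2$ blocks,

$$
\tilde S=\begin{pmatrix}
O(1)&-m+O(\rho)&O(\rho)\\
-m+O(\rho)&O(\rho)&O(\rho)\\
O(\rho)&O(\rho)&\tfrac12m\kappa\,s(\Gamma A-\zeta)+O(\rho^2)
\end{pmatrix}.
$$

The matrix $\tilde S$ is again analytic and real for real $\zeta$. Its upper left $4\times4$ block has determinant $m^4+O(\rho)$, and eliminating that block changes the last one by $O(\rho^2)$. Therefore

$$
\det S=\zeta^4\det\tilde S+O_{\exp},\qquad
\det\tilde S=-\tfrac14m^6\kappa^2\det(\zeta-\Gamma A)+O(\rho^3).\tag{16}
$$

Let $A$ have distinct eigenvalues $\alpha_1,\alpha_2$. By Rouché's theorem, $\det\tilde S$ has exactly two zeros in $|\zeta|\le\varepsilon^2$, namely $\zeta_k=\Gamma\alpha_k+O(\Gamma^2)$. The minimum-modulus principle then gives $|\det\tilde S|\ge c|\zeta-\zeta_1||\zeta-\zeta_2|$.

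If $\alpha_k>0$, the zeros are real, since each is alone in a disk symmetric about the real axis. The two width modes then have real frequencies $\sqrt{\zeta_k}$, and $|\det S|\ge c\nu^{12}-O_{\exp}$. For $c$ small enough, Eq. (15) yields

$$
\|(\mathcal H^\chi-z)^{-1}\|\le C\nu^{-14}\qquad\text{for }|z|\le\varepsilon,\ \nu\ge e^{-c/\Gamma}.\tag{17}
$$

*Removal of the cutoff.* Write $V=\theta B\theta$, with $B$ bounded. Define the compact operator $K(z)=\theta(\mathcal H_0-z)^{-1}\theta B$, and likewise $K^\chi(z)$. The resolvent identities give

$$
(1+K^\chi)^{-1}=1-\theta(\mathcal H^\chi-z)^{-1}\theta B,\qquad
\|(\mathcal H-z)^{-1}\|\le\nu^{-1}+C\nu^{-2}\|(1+K)^{-1}\|.\tag{18}
$$

For $|z|\le\varepsilon$, the point $z$ lies in a spectral gap of $\mathcal H_0^\chi$, so $\theta^{-1}(\mathcal H_0^\chi-z)^{-1}\theta$ is bounded [17]. Since $(\mathcal H_0^\chi-\mathcal H_0)\theta=O_{\exp}$,

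$$
K-K^\chi=\theta(\mathcal H_0-z)^{-1}(\mathcal H_0^\chi-\mathcal H_0)(\mathcal H_0^\chi-z)^{-1}\theta B=O_{\exp}/\nu.\tag{19}
$$

Equations (17)–(19) prove the bound (13) for $|z|\le\varepsilon$.

They also lead to (III). In that case, consider the disk $|z-\sqrt{\Gamma\alpha}|\le\Gamma$, taking the root in the upper half-plane. By Eq. (16) and Rouché's theorem, $\det S(z^2)$ vanishes inside it, so $1+K^\chi$ is singular there. On the boundary, Eqs. (15), (16) and (18) bound $(1+K^\chi)^{-1}$ by a power of $1/\Gamma$, whereas $K-K^\chi$ is exponentially small. By the operator Rouché theorem [18], $1+K$ is also singular inside the disk. This is the required eigenvalue of $\mathcal H$.

*Radiation in the accelerating frame.* For $|z|\ge\varepsilon$ we work with the true linear potential. The entries of $(\mathcal H_0-z)^{-1}$ are constant multiples of $(-\nabla^2+Fx-E)^{-1}$, with $F=2M_j^2a$ and $E=2M_j(\pm z-\omega_j)$. By complex conjugation it suffices to take $\mathrm{Im}\,E>0$. The Avron-Herbst propagator [19] gives the kernel

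$$
\mathcal G_F=\frac1{4\pi}\int_0^\infty\frac{dt}t\exp\left[i\left(\frac{R^2}{4t}+Et-F\bar xt-\frac{F^2t^3}{12}\right)\right],
$$

where $R=|\mathbf r-\mathbf r'|$ and $\bar x=(x+x')/2$. We claim that, uniformly in $E$,

$$
\mathcal G_F=\mathcal G_0+h(E/F^{2/3})+O\!\left(F^{1/5}(1+r^2+r'^2)\right),\qquad
h(k)=\frac1{4\pi}\int_0^\infty e^{ikt}\left(e^{-it^3/12}-1\right)\frac{dt}t.\tag{20}
$$

Indeed, $4\pi(\mathcal G_F-\mathcal G_0-h)$ is the integral of $e^{iEt}/t$ times

$$
\left(e^{-iF^2t^3/12}-1\right)\left(e^{iR^2/4t}-1\right)+e^{-iF^2t^3/12}e^{iR^2/4t}\left(e^{-iF\bar xt}-1\right).
$$

The first term contributes $O(R^2F^{2/3})$. Split the second at $t_0=F^{-4/5}$. The part $t<t_0$ is $O(F^{1/5}|\bar x|)$. For $t>t_0$, replacing $e^{iR^2/4t}$ by $1$ costs $O(R^2/t_0)$. The two remaining integrals have phases with second derivative $-F^2t/2$. Van der Corput's lemma on dyadic intervals bounds them by $CF^{-1}t_0^{-3/2}=CF^{1/5}$, which proves the claim.

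The same lemma bounds the cubic-phase part of $h$ beyond any $t_1\ge1$ by $Ct_1^{-3/2}$. Integration by parts in the other parts shows that $h$ is bounded for $|k|\ge1$ and tends to zero as $|k|\to\infty$. For $|k|\le1$, one has $4\pi h=\ln|k|+O(1)$.

Recall that $\mathcal G_0=(i/4)H_0^{(1)}(\sqrt ER)$. Its standard bounds and Eq. (20) give the following limits as $F\to0$, in the Hilbert-Schmidt norm of $\theta\mathcal G_F\theta$:

- If $|E|\to\infty$, then $\mathcal G_F\to0$.
- If $E\to E_*\neq0$, then $\mathcal G_F\to\mathcal G_0(E_*+i0)$.
- If $E\to0$, then $\mathcal G_F=\gamma-(2\pi)^{-1}\ln R+o(1)$. The scalar $\gamma=-(4\pi)^{-1}\ln(|E|+F^{2/3})+O(1)$ diverges.

In all cases $\|K\|\le C\ln(1/\Gamma)$. Replacing $B$ by its value at $\Gamma=0$ therefore changes $K$ by $o(1)$, and it decouples the two components.

We now show that $(1+K)^{-1}$ is bounded uniformly for $|z|\ge\varepsilon$, $\nu>0$ and small $\Gamma$. Otherwise there are $\Gamma_n\to0$, points $z_n$ and unit vectors $\Upsilon_n$ with $(1+K)\Upsilon_n\to0$. We may assume that they belong to one component, and rescale it to the soliton $Q$. Its thresholds are then $z=\pm1$. The case $|z_n|\to\infty$ is impossible, since then $K\to0$. So let $z_n\to z_*\neq0$, with $\mathrm{Re}\,z_*\ge0$ by symmetry.

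Suppose that $z_*\neq1$. Compactness gives a nonzero limit $\Upsilon$, and $\Xi=\Upsilon/\theta$ solves the linearized Townes problem at $z_*$. If $z_*$ lies outside the continuous spectrum, $\Xi\in L^2$.

If $z_*>1$, the first entry is an outgoing wave, $\Xi_1=-\mathcal G_0(z_*-1+i0)(V\Xi)_1$, and we use Agmon's argument [20]. The matrix $\mathrm{diag}(1,-1)V$ is real and symmetric, so its Hermitian form on $\Xi$ is real. This forces the Fourier transform of $(V\Xi)_1$ to vanish on the circle of radius $\sqrt{z_*-1}$. That transform is smooth, so again $\Xi\in L^2$. Both alternatives contradict (T2).

Suppose finally that $z_*=1$. The divergent term is of rank one, as is usual at a 2D threshold [21]. The numbers $\gamma_n\int(V\Upsilon_n/\theta)_1$ must stay bounded. Along a subsequence we obtain a nonzero solution $\Xi$ with $\int(V\Xi)_1=0$. Hence $\Xi_1=\text{const}+O(r^{-1})$ and $\nabla\Xi_1=O(r^{-2})$, while $\Xi_2$ decays exponentially.

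The resonances excluded in Ref. [14] do not include solutions tending to a nonzero constant, so we extend its virial argument. Taking real or imaginary parts, we have bounded real functions with $\mathcal L_+f=g$ and $\mathcal L_-g=f$, whose difference decays exponentially. Pairing these equations with $Q,\Lambda Q,\nabla Q,\mathbf rQ$ shows that $f\perp Q,\mathbf rQ$ and $g\perp\Lambda Q,\nabla Q$.

Choose $\tilde f=f+\beta_1\Lambda Q$ and $\tilde g=g+\beta_2Q$ to satisfy the two remaining conditions in (T3). This is possible because $\langle Q,\Lambda Q\rangle=0$ and $\langle Q,\Lambda^2Q\rangle=-\|\Lambda Q\|^2$. Integration by parts gives

$$
\begin{aligned}
J(\tilde f,\tilde g)&=\langle(\mathcal L_+-1)\tilde f,\Lambda\tilde f\rangle+\langle(\mathcal L_--1)\tilde g,\Lambda\tilde g\rangle\\
&=-\langle\tilde f-\tilde g,\Lambda(\tilde f-\tilde g)\rangle+(\beta_2+2\beta_1)\langle\Lambda Q,\tilde f\rangle+\beta_1\langle\Lambda^2Q,\tilde g\rangle=0,
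\end{aligned}
$$

where the first term vanishes because $\Lambda$ is antisymmetric.

Inequality (T3) extends to bounded functions with square-integrable gradients, by logarithmic cutoffs followed by vanishing corrections that restore orthogonality. Thus $\tilde f=\tilde g=0$. Then $f=\mathcal L_-g=0$ and $g=\mathcal L_+f=0$, a contradiction. Together with Eq. (18), this completes the proof of the bound (13).

*Nonlinear evolution.* The full equation is $i\partial_t\Xi=\mathcal H\Xi+\mathcal N$, where $|\mathcal N|\le C(\theta|\Xi|^2+|\Xi|^3)$ apart from the residual. On the interval $[0,T]$, introduce the spaces

$$
\mathcal X=L_t^\infty L_{\mathbf r}^2\cap L^4_{t,\mathbf r},\qquad \mathcal Y=L_t^1L_{\mathbf r}^2+L^{4/3}_{t,\mathbf r}.
$$

The accelerating boost preserves these norms, so $\mathcal H_0$ obeys the free Strichartz estimates [22].

Split $\Xi=\Xi'+\Xi''$, where $i\partial_t\Xi'=\mathcal H_0\Xi'+\mathcal N$ and $\Xi'(0)=\Xi(0)$. Then $\|\Xi'\|_{\mathcal X}\le C(\eta+\|\mathcal N\|_{\mathcal Y})$. The other part solves $i\partial_t\Xi''=\mathcal H\Xi''+V\Xi'$ with zero data. The Laplace transform, the bound (13) on $\nu\ge1/T$ and the Paley-Wiener theorem give

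$$
\|\Xi''\|_{L^2_{t,\mathbf r}}\le CT^{16}\|V\Xi'\|_{L^2_{t,\mathbf r}}\le CT^{33/2}\|\Xi'\|_{\mathcal X}.
$$

A second use of the Strichartz estimate, with the source $V(\Xi'+\Xi'')$ in $L^1_tL^2_{\mathbf r}$, gives $\|\Xi\|_{\mathcal X}\le CT^{17}\|\Xi'\|_{\mathcal X}$. By Hölder's inequality,

$$
\|\Xi\|_{\mathcal X}\le CT^{17}\left(\eta+T\,O_{\exp}+T^{1/4}\|\Xi\|_{\mathcal X}^2+\|\Xi\|_{\mathcal X}^3\right).
$$

The same estimate holds on every shorter interval of existence. For $\eta\le T^{-35}/C$ and $c\ll c_0$, a continuity argument absorbs the last two terms and yields Eq. (7). The bound on the $L^4$ norm excludes collapse before time $T$ [22]. This proves (II).

**Stable and unstable configurations.** – It remains to prove (IV). By scaling, we set $\lambda_1=1$.

*A broad and a narrow soliton.* Let $n(r)=Q^2(r)$ and $n_\lambda(r)=\lambda^{-2}n(r/\lambda)$. Rescaling the integration variable in Eq. (4) shows that $W$ extends to a smooth even function of $\lambda_2$, with

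$$
2M_1M_2W=n_{\lambda_1}(d)+\tfrac14\kappa\lambda_2^2\,\nabla^2n_{\lambda_1}(d)+O(\lambda_2^4).
$$

As $\lambda_2\to0$, therefore,

$$
A\to\frac{|n'(d)|}{2\kappa M_1M_2}\begin{pmatrix}d(3-\mu)&0\\0&2\kappa(\mu-1)/d\end{pmatrix},\qquad
\mu(d)\equiv\frac{d\,n''(d)}{|n'(d)|}.
$$

Both entries are positive exactly when

$$
1<\mu(d)<3.\tag{21}
$$

Such separations exist. Since $n''(0)<0$, one has $\mu\to-1$ as $d\to0$, and the exponential tail of $Q$ gives $\mu\to\infty$ as $d\to\infty$. Let $d_+$ be the first point with $\mu=3$, and $d_-$ the last preceding point with $\mu=1$. On a closed interval just above $d_-$, the two entries are positive and distinct. The assumption of (II) then holds on that interval for all small fixed $\lambda_2$.

In the same limit, $\sigma_0\to(M_1/2M_2)(2n+d\,n')$. The derivative of this expression with respect to $d$ is negative under condition (21), so $\sigma_0$ sweeps an interval. For any $\sigma$ in its interior and all small $\Gamma$, Eq. (12) allows us to achieve $m_1=m_2$ by choosing $d$. No exact tuning of the coefficients in Eq. (1) is needed.

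*Equal widths.* At $\lambda_1=\lambda_2=1$, the symmetry of $W$ gives $\mathrm{tr}A=0$. The eigenvalues are $\pm\sqrt{-\det A}$, so (III) applies unless $\det A=0$. With $Z=W_{11}+3W_1$, we have $\kappa^2\det A=(W_{12}-Z)(W_{12}+Z)$. Since $W$ is homogeneous of degree $-2$,

$$
W_{12}+Z=\tfrac12d\,(3W_d+d\,W_{dd})=2d^2W_{dd}|_{d=0}+O(d^4).
$$

At $d=0$, the derivative $W_{dd}$ is a negative multiple of $\int(\partial_xn)^2$, and $W_{12}$ is a positive multiple of $\int(\partial_\lambda n_\lambda)^2$. Hence $\det A<0$ for small $d>0$, which completes (IV). The analogue of the equal-width input used in 1D [5,7] is thus unstable in 2D.

**Conclusion.** – The opposite-mass mechanism of self-acceleration works in the 2D cubic GP system, at zero total momentum and with no background field. The acceleration is given by Eq. (5). Apart from the borderline cases of a double or zero eigenvalue, the matrix (4) separates exponentially unstable pairs from pairs that persist for exponentially long times. In the latter, the interaction gives nonzero real frequencies to the width modes, which are degenerate for an isolated Townes soliton.

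These results concern weak coupling and finite times, and tunneling through the inertial potential is expected to end the uniform acceleration eventually. They also concern the envelope system (1), which describes a condensate in an optical lattice only while the quasimomenta stay near the band edges. The sharp lifetime, and the continuation of the stability window to strong coupling, remain open.
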